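\documentclass[smallcondensed,natbib]{svjour3}
\smartqed
\usepackage{mathptmx}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\e}{\mathrm{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{Exact and approximate azimuthons in highly nonlocal media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Numerical work indicates that, in a focusing medium with Gaussian nonlocal response, vortex
solitons of charges $q$ and $-p$ are linked by families of azimuthons. We prove that at large
mass these families do not exist as exact solutions, provided that $p\ne q$ and neither exceeds
ten times the other: a narrow, rigidly rotating beam of this type must be a pure vortex. The
result covers the rotating triple hump, applies to arbitrarily weak modulation, and needs no
genericity assumption. We also prove that the families do exist up to an exponentially small
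error, and we derive their rotation frequency along the whole family.
\end{abstract}

\section{Introduction}

A nonlocal nonlinearity averages the light intensity over a finite region, and it can therefore
hold together beams that would break up in a Kerr medium. Azimuthons, modulated rings that rotate
as they propagate, are a prominent example. They were proposed by \citet{DSK}, studied in nonlocal
media by variational and numerical methods \citep{LDK,Buc}, and observed in rubidium vapor
\citep{Min}. \citet{SGK} and \citet{Mau} traced their families back to the internal modes of vortex
solitons. The latter authors found numerically that, in the highly nonlocal regime, a triple-hump
family joins the vortices of charges $1$ and $-2$, and they expected a five-hump family to join the
charges $-2$ and $3$. They explained the rotation by mode beating in a linear model close to that of
\citet{SM}. Related states were later computed in waveguides \citep{Zha}. For the Gross--Pitaevskii
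equation with a harmonic trap, \citet{GP} proved that rotating states bifurcate from vortices. The
trap makes the spectrum discrete. We know of no such theorem for self-trapped azimuthons.

Without a trap, rotation couples the beam to the continuous spectrum. Such resonances are known to
destroy periodic solutions of wave equations when a Fermi golden rule coefficient is nonzero
\citep{Sig,SW}, and they are a recognized obstacle to spinning solitons \citep{RV}. When the
coupling lies beyond all orders of perturbation theory, as for small Klein--Gordon breathers
\citep{SK}, the difficulty is to show that it does not vanish. The nonexistence theorem of
\citet{GGSZ}, for instance, requires a nonzero Stokes constant. \citet{SGK} noticed that some
internal modes produce decaying rotating structures, but they counted the triple hump among the true
azimuthons.

Here we decide the question for the Gaussian response at large mass. We show that the families
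joining the vortices exist with exponential accuracy, but that none of their modulated members is
exact. We do not compute the radiation amplitude. Instead we use the positivity of the angular
harmonics of the Gaussian kernel, which prevents cancellations.

\section{Azimuthons}
\label{azi}

The beam obeys
\begin{equation}
\label{NLS}
i\partial_z\psi+\Delta\psi+\theta\psi=0,\qquad
\theta=\frac1{2\pi}\,G*|\psi|^2,\qquad G(x)=\e^{-|x|^2/2},\qquad x\in\mathbb R^2 .
\end{equation}
An exact azimuthon is a solution $\psi=U(r,\phi-\Omega z)\e^{i\lambda z}$ with
$U\in H^1(\mathbb R^2)$. With $L=-i\partial_\phi$, its profile satisfies
\begin{equation}
\label{stat}
\Delta U+\Omega LU-\lambda U+\theta U=0 .
\end{equation}
The mass is $M=\|U\|^2$. Norms without a subscript are $L^2$ norms for functions and $\ell^2$ norms
for sequences.

Fix positive integers $p\ne q$ and put
\[
m=p+q\ge3,\qquad \nu=\frac{q-p}{q+p},\qquad h=\sqrt{2\pi/M}.
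\]
We call $U$ \emph{symmetric} if it contains only harmonics $\e^{il\phi}$ with $l\in q+m\mathbb Z$.
This is the symmetry of a vortex of charge $q$ or $-p$ perturbed by an internal mode of azimuthal
index $m$. The highly nonlocal regime is $h\to0$. The single-ring modes of the Snyder--Mitchell
model are
\[
\mathcal G_l=\frac{g_l(r)\e^{il\phi}}{\sqrt{2\pi}},\qquad
g_l\propto r^{|l|}\e^{-r^2/(2\sqrt2h)},\qquad g_l>0,\qquad\|\mathcal G_l\|=1 .
\]
In that model a superposition of $\mathcal G_q$ and $\mathcal G_{-p}$ has $m$ humps and rotates at
the beat frequency $\nu\sqrt{M/\pi}$. Our main result is that it has no exact counterpart in
Eq.~(\ref{NLS}).

\begin{theorem}
\label{T1}
Let $|\nu|<\sqrt{\e}/2$ and $A>0$. There are $\delta,M_0>0$ with the following property. If $U$ is a
symmetric exact azimuthon of mass $M\ge M_0$ and
\begin{equation}
\label{hyp}
|\Omega-\nu\sqrt{M/\pi}|\le\delta\sqrt M,\qquad \|r^2U\|^2\le A,\qquad
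|\ip{\mathcal G_q}U|^2+|\ip{\mathcal G_{-p}}U|^2\ge M/A,
\end{equation}
then $U$ is a pure vortex, $U=V(r)\e^{iq\phi}$ or $U=V(r)\e^{-ip\phi}$.
\end{theorem}

The condition on $\nu$ holds for $1/10\le q/p\le10$. The second condition in (\ref{hyp}) says that
the beam width is $O(M^{-1/4})$, like that of the linear modes. The third allows any ratio between
the two modes. The theorem thus excludes both the strongly modulated states and their bifurcation
from the vortices. The next result shows how small the obstruction is.

\begin{theorem}
\label{T2}
For all $p\ne q$ there are $c,C>0$ such that, for large $M$, there is a continuous family
$(U_t,\lambda_t,\Omega_t)$, $0\le t\le1$, of symmetric profiles of mass $M$ with these properties.
\begin{itemize}
\item[(a)] $U_1$ and $U_0$ are pure vortex beams of charges $q$ and $-p$, and
\[
\|M^{-1/2}U_t-\sqrt t\,\mathcal G_q-\sqrt{1-t}\,\mathcal G_{-p}\|\le CM^{-1/2}.
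\]
\item[(b)] Uniformly in $t$,
\begin{equation}
\label{freq}
\Omega_t=\frac{q-p}{q+p}\left[\sqrt{\frac M\pi}-\frac{p+q+7}4-tq-(1-t)p\right]+O(M^{-1/2}).
\end{equation}
\item[(c)] The left side of Eq.~(\ref{stat}) has norm at most $\e^{-c\sqrt M}$. For
$|z|\le c\sqrt M$, the solution of Eq.~(\ref{NLS}) with input $U_t$ lies within $\e^{-c\sqrt M}$ of
$U_t(r,\phi-\Omega_tz)$ in $L^2$, up to a $z$-dependent phase.
\end{itemize}
\end{theorem}

We call a harmonic \emph{open} if $\Omega l>\lambda$ and \emph{closed} otherwise. Open harmonics can
radiate. In Sec.~\ref{upper} we show that finite mass forces all harmonics to decay at least about
as fast as $r^{-\lambda/|\Omega|}$. In Sec.~\ref{lower} we show that some open harmonics are
essentially positive over a long range of radii, and therefore decay more slowly there. This
contradiction proves Theorem~\ref{T1}. Theorem~\ref{T2} is proved in Sec.~\ref{approx}.

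\section{Angular harmonics and azimuthons}
\label{upper}

Let $U$ satisfy the hypotheses of Theorem~\ref{T1}. After a reflection we may assume $q>p$. Positive
constants $c,C$ depend only on $p,q,A$. We take $\delta$ small, and we take $h$ small after all
other parameters have been fixed.

\subsection{The coupled radial equations}

Put $w=h\Omega$, $w_*=\sqrt2\,\nu$ and $\mu=h^2\lambda$. Then $|w-w_*|\le C\delta$ and
$w_*^2<\e/2$. Expand
\[
u=\frac U{\sqrt M}=\frac1{\sqrt{2\pi}}\sum_{l\in q+m\mathbb Z}u_l(r)\e^{il\phi},\qquad
G*|u|^2=\sum_{k\in m\mathbb Z}W_k(r)\e^{ik\phi}.
\]
Radial functions carry the measure $r\,dr$. With $\ell=hl$ and $\ell_0=\mu/w$, Eq.~(\ref{stat})
becomes
\begin{gather}
\label{chan}
H_lu_l=f_l:=\sum_{k\ne0}W_ku_{l-k},\\
H_l=-h^2\Big(\partial_r^2+\frac1r\partial_r\Big)+V_l,\qquad
V_l=\frac{\ell^2}{r^2}+w(\ell_0-\ell)-W_0,\notag\\
\label{Wk}
W_k(r)=\int_0^\infty K_k(r,s)\sum_ju_j(s)\overline{u_{j-k}(s)}\,s\,ds,\qquad
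K_k=\e^{-(r^2+s^2)/2}I_k(rs)>0 .
\end{gather}
Here $I_k$ is the modified Bessel function. The open harmonics are those with $\ell>\ell_0$. The
$u_l$ are smooth by elliptic regularity. Since $l\ne0$, the inequality
\begin{equation}
\label{sob}
\sup|v|^2\le\int\big(|\partial_rv|^2+l^2|v|^2/r^2\big)r\,dr
\end{equation}
shows that $(\sup|u_l|)_l\in\ell^2$, and each $u_l$ tends to zero at infinity.

Define
\[
\varpi(r)=\frac{r^2}{(1+r)^5},\qquad \kappa_k(s)=\sup_r\frac{K_k(r,s)}{\varpi(r)},\qquad
\Theta_k=\sup_r\frac{|W_k(r)|}{\varpi(r)} .
\]

\begin{lemma}
\label{Lker}
For all $n\ge3$, $\sum_{|k|\ge n}\kappa_k(s)\le C(1+s)^4\min\{1,(Cs/\sqrt n)^n\}$.
\end{lemma}

\begin{proof}
The numbers $\e^{-x}I_j(x)$, $j\in\mathbb Z$, are probabilities with second moment $x$. Hence
\[
K_j\le\e^{-(r-s)^2/2}\min\{1,rs/j^2\}\le C\e^{-(r-s)^2/4}\min\{1,(1+s)^2/j^2\}.
\]
The last minimum has sum at most $C(1+s)$ over $j$. The power series of $I_k$ gives
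$K_k\le(rs/2)^iK_{k-i}/i!$ for $0\le i\le k$. Taking $i=2$ for $r\le1$ and $i=0$ for $r\ge1$ yields
the bound $C(1+s)^4$. The other bound is needed only for $s\le\sqrt n$. There we take $i=n$ and use
$r^n\e^{-(r-s)^2/4}/\varpi\le(C\sqrt n)^n$. \qed
\end{proof}

By (\ref{hyp}), $\|r^2u\|^2\le Ch^2$. Lemma~\ref{Lker} therefore gives
\begin{equation}
\label{weak}
\sum_{k\ne0}\Theta_k\le C\int(r^3+r^4)|u|^2dx\le Ch^{3/2}.
\end{equation}
To estimate $W_0$, expand $G(x-y)$ in $y$. The linear term has zero circular average, and the region
$|y|>r/2$ contains mass at most $Ch^2/r^4$. Thus
\begin{equation}
\label{W0}
|\nabla^j(W_0-G)|\le\frac{Ch}{(1+r)^4}\quad(j\le2),\qquad
W_0(0)-W_0(r)=\frac{r^2}2+O(r^4+hr^2).
\end{equation}

If $W_0$ is replaced by $W_0(0)-r^2/2$, then $H_l$ becomes an oscillator with ground state $g_l$,
spectral gap $2\sqrt2h$, and lowest eigenvalue
\[
e_l=\mu-W_0(0)-hwl+\sqrt2h(|l|+1).
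\]
We call $l=q,-p$ the \emph{principal} harmonics. Put $\pi_l=1$ for these and $\pi_l=0$ otherwise.
One principal harmonic has $|\ip{g_l}{u_l}|\ge c$. Testing (\ref{chan}) with this $g_l$ and using
(\ref{weak}) and (\ref{W0}) gives $e_l=O(h^2)$. Hence $\mu=1+O(h)$. Since $e_q-e_{-p}=hm(w_*-w)$,
both principal eigenvalues are $O(\delta h)$. All other $e_l$ exceed $ch$, because $w_*<\sqrt2$.

Set $r_a^2=2.1/w_*^2$, so that $r_a>1$. The function $(1-G)/r^2$ decreases, and
\[
1-G(r_a)>1-\e^{-2.1/\e}>0.53>w_*^2r_a^2/4 .
\]
Completing the square in $\ell$ therefore gives
\begin{equation}
\label{Vin}
V_l\ge c(r^2+\ell^2/r^2)-Ch\qquad\text{for $r\le r_a$ and all $l$.}
\end{equation}
For $v$ supported in $r\le r_a$ it follows that
\begin{align}
\label{coer}
\ip v{H_lv}&\ge ch\big(\|v\|^2-\pi_l|\ip{g_l}v|^2\big)-C\delta h\|v\|^2,\\
\label{supb}
h^2\sup|v|^2&\le C\big(\ip v{H_lv}+Ch\|v\|^2\big).
\end{align}
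For (\ref{coer}), use a quadratic partition of unity at $r\sim h^{1/3}$. The localization error and
the error of the oscillator approximation on the inner part are both $O(h^{4/3})$. On the outer part
$V_l\ge ch^{2/3}$ and $g_l$ is exponentially small. Inequality (\ref{supb}) follows from (\ref{sob})
and (\ref{Vin}).

\subsection{Decay in the radius}

From now on a prime denotes the derivative in $\tau=\ln r$. Since $\max r^2G=2/\e<w_*^{-2}$, we have
$\ell_0^2-r^2W_0\ge c$. We introduce a weight of the type used by \citet{Agm},
\[
\Phi(r)=\frac1h\int_0^rB(s)\frac{ds}s,\qquad
B=\begin{cases}c_1r^2,&r<r_a,\\ (\ell_0^2-r^2W_0-K_*h)^{1/2},&r\ge r_a.\end{cases}
\]
For $r>r_a$ we have $c\le B\le C$ and $|B'|\le C/r$, with constants independent of $K_*$ for small
$h$. Fix $K_*$ so that $|B'|\le K_*/4$ there. Direct calculation gives
\begin{gather}
\label{super}
r^2H_l\e^{-\vartheta\Phi}=(r^2V_l-\vartheta^2B^2+\vartheta hB')\e^{-\vartheta\Phi},\\
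\label{Q}
r^2V_l=B^2+Q_l,\qquad Q_l=K_*h+(\ell_0-\ell)(wr^2-\ell-\ell_0)\qquad(r\ge r_a).
\end{gather}
Take $c_1$ small and $r_h=R_0\sqrt h$ with $R_0$ large. Then $B$ jumps upward at $r_a$, which adds a
positive measure in (\ref{super}). Moreover, by (\ref{Vin}), $V_l>0$ and
$H_l\e^{-\vartheta\Phi}\ge c\varpi\e^{-\vartheta\Phi}$ on $[r_h,r_a)$ for $\vartheta=1,\frac12$.

Because $wr_a^2$ is close to $2.1\ell_0$, we can fix $0<\eta_0<\ell_0/5$ such that
\begin{equation}
\label{sign}
wr^2-\ell-\ell_0\ge cr^2\qquad(r\ge r_a,\ \ell\le\ell_0+\eta_0).
\end{equation}
Put $\gamma_l=\min\{1,h+|\ell-\ell_0|\}$ if $\ell\le\ell_0+\eta_0$, and $\gamma_l=h$ otherwise.

\begin{lemma}
\label{Lchan}
Let $R\ge r_h$ and $F=\sup_{r\ge R}\e^\Phi|f_l|/\varpi<\infty$. Then
\[
\sup_{r\ge R}\e^\Phi|u_l|\le\e^{\Phi(R)}|u_l(R)|+CF/\gamma_l .
\]
There is a constant $C_0$ such that the first term can be omitted if $R\ge r_a$ and
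$C_0h\le\ell-\ell_0\le\eta_0$.
\end{lemma}

\begin{proof}
For closed harmonics put $r_l=\infty$. For open ones $Q_l$ decreases to $-\infty$, and we let $r_l$
be the least $r\ge r_a$ with $Q_l\le K_*h/2$. Choose $C_0$ so that $-Q_l\ge c\gamma_l$ on
$[r_a,\infty)$ whenever $C_0h\le\ell-\ell_0\le\eta_0$. These harmonics have $r_l=r_a$. All other open
harmonics have $\gamma_l\le Ch$.

By (\ref{super})--(\ref{sign}), in every case $V_l>0$ and
$H_l\e^{-\Phi}\ge c\gamma_l\varpi\e^{-\Phi}$ on $[r_h,r_l)$. The maximum principle, applied to
$\re(\bar\xi u_l)$ for each $|\xi|=1$, bounds $\e^\Phi|u_l|$ on $[R,r_l)$ by its values at the finite
endpoints plus $CF/\gamma_l$. It remains to prove $\e^\Phi|u_l|\le CF/\gamma_l$ for $r\ge r_l$.

Here we use the absence of radiation, through an energy function in the manner of \citet{Kat}. Put
$P=B^2-Q_l\ge c$ and $N^2=h^2|u_l'|^2+P|u_l|^2$. Equation (\ref{chan}) reads
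$h^2u_l''=(B^2+Q_l)u_l-r^2f_l$, so
\[
(N^2)'=4B^2\re(\bar u_l'u_l)+P'|u_l|^2-2r^2\re(\bar u_l'f_l).
\]
Since $P'\ge-C/r$, we get
\[
N'\ge-\Big(\frac{B^2}{h\sqrt P}+\frac Cr\Big)N-\frac{r^2|f_l|}h .
\]
As $P$ grows like $r^2$, the coefficient of $N$ is integrable in $\tau$ at infinity. Also
$\int^\infty N^2d\tau<\infty$ because $u\in H^1$, so $N\to0$ along a sequence. Integrating inward
from infinity and using $r^2\varpi\le1/r$ gives
\[
\e^\Phi N(\tau)\le\frac{CF}h\int_\tau^\infty
\exp\Big[-\frac1h\int_\tau^\sigma B\Big(1-\frac B{\sqrt P}\Big)\Big]\e^{-\sigma}d\sigma .
\]
The inner integrand is nonnegative where $Q_l\le0$, and it is at least $-Ch$ where
$0\le Q_l\le K_*h/2$. The latter set has $\tau$-length at most $\ln\sqrt2$, since $Q_l$ is a
constant $\ge K_*h$ minus a multiple of $r^2$. Hence $\e^\Phi N\le CF/h$. If
$C_0h\le\ell-\ell_0\le\eta_0$, the inner integrand is at least $c\gamma_l$, and
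$\e^\Phi N\le CF/\gamma_l$. \qed
\end{proof}

Define
\[
y_l=\sqrt h\,\sup_r\e^\Phi|u_l|,\qquad
F_l=\sqrt h\,\sup_r\frac{\e^\Phi|f_l|}\varpi\le\sum_{k\ne0}\Theta_ky_{l-k}.
\]
We first check that $\|y\|<\infty$ for fixed $h$. Let
$0<\beta\le\beta_\infty=(\ell_0^2-K_*h)^{1/2}/h$, and suppose that the numbers
$\sup_{r\ge r_a}r^{\beta-1/2}|u_l|$ are square summable. By (\ref{weak}) and (\ref{W0}), so are
$\sup_{r\ge r_a}r^{\beta+5/2}|f_l+W_0u_l|$. Repeat the last proof on $r\ge r_a$ with source
$f_l+W_0u_l$, constant $B=h\beta$, $Q_l=\ell^2-B^2+w(\ell_0-\ell)r^2$, and $\min\{K_*h,B^2\}$ in
place of $K_*h$. The factor $\e^{-\sigma}$ becomes $\e^{-\sigma/2}$, and the constants depend on $h$
and $\beta$ but not on $l$. Hence the numbers $\sup_{r\ge r_a}r^\beta|u_l|$ are square summable.
Starting from (\ref{sob}), we reach $\beta_\infty$ in finitely many steps. This suffices, because
$\Phi'\le\beta_\infty$ for $r\ge r_a$.

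Next we estimate the core of the beam. Let $\chi$ be a smooth cutoff equal to $1$ for $r\le r_a/2$
and $0$ for $r\ge r_a$. Then
\begin{equation}
\label{core}
\ip{\chi u_l}{H_l\chi u_l}=\re\ip{\chi^2u_l}{f_l}+h^2\|u_l\partial_r\chi\|^2
\le ChF_l\|\chi u_l\|+\e^{-c/h}y_l^2 .
\end{equation}
By (\ref{coer}) and (\ref{supb}), both $\|\chi u_l\|$ and $\sqrt h\sup|\chi u_l|$ are at most
$C(\pi_l|\ip{g_l}{u_l}|+F_l+\e^{-c/h}y_l)$. Since $\Phi(r_h)\le C$, Lemma~\ref{Lchan} gives
\begin{equation}
\label{main}
y_l\le C\pi_l|\ip{g_l}{u_l}|+\frac C{\gamma_l}\sum_{k\ne0}\Theta_ky_{l-k}.
\end{equation}
With (\ref{weak}), $\gamma_l\ge h$ and Young's inequality, we conclude that $\|y\|\le C$.

This decay makes the high harmonics of the potential very small. By (\ref{Wk}),
\begin{equation}
\label{ThJ}
\Theta_k\le J_k\sum_jy_jy_{j-k},\qquad J_k:=\frac1h\int_0^\infty\kappa_k\e^{-3\Phi/2}s\,ds,
\end{equation}
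and we claim that
\begin{equation}
\label{J}
\sum_{|k|\ge n}J_k\le(C\sqrt h)^n\qquad\text{for }3\le n\le\frac{5\ell_0}{4h}.
\end{equation}
By Lemma~\ref{Lker} it suffices to show $h^{-1}\int(1+s)^4s^{n+1}\e^{-3\Phi/2}ds\le(Chn)^{n/2}$. The
part $s\le r_a$ is a Gaussian moment and obeys this bound. We have $B\ge0.9\ell_0$ beyond a fixed
radius $r_b$, so $\e^{-3\Phi/2}\le\e^{-c/h}\min\{1,(r_b/s)^{1.35\ell_0/h}\}$ for $s\ge r_a$. This
part therefore contributes at most $C^n\e^{-c/h}$, and $\e^{-c/h}\le(Chn)^{n/2}$.

\subsection{Decay in the harmonic number}

By a rotation and a phase shift we arrange that
\[
a=\ip{g_q}{u_q}\in[0,1],\qquad b=\ip{g_{-p}}{u_{-p}}\in[0,1].
\]
For $l=-p+nm$ put $\sigma_l=a^{|n|}b^{|n-1|}$, with $0^0=1$. Thus $\sigma_q=a$, $\sigma_{-p}=b$, and
\begin{equation}
\label{sig}
\sigma_j\sigma_{j-k}\le(ab)^{|k|/m},\qquad(ab)^{|k|/m}\sigma_{l-k}\le\sigma_l .
\end{equation}

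\begin{lemma}
\label{Lsig}
If $ab=0$, then $U$ is a pure vortex of charge $q$ or $-p$. If $ab>0$, then
\begin{equation}
\label{close}
\|(y_l/\sigma_l)\|\le C,\qquad \Theta_k\le CJ_k(ab)^{|k|/m},\qquad
\|u_l-\sigma_lg_l\|\le C\sqrt\delta\,\sigma_l\quad(l=q,-p).
\end{equation}
\end{lemma}

\begin{proof}
If $a$ or $b$ vanishes, replace it in the definition of $\sigma_l$ by any number in $(0,1]$. For
$T\ge1$ put $t_l=\min\{T,1/\sigma_l\}$. By (\ref{sig}), $t_l\le t_jt_{j-k}t_{l-k}$. Equations
(\ref{main})--(\ref{J}) show that $X(T)=\|(t_ly_l)\|$ satisfies $X\le C+C\sqrt hX^3$. Since $X$ is
continuous and $X(1)\le C$, it is bounded by a constant for all $T$. Letting $T\to\infty$ gives the
first estimate. If $ab=0$, we now let the substituted number tend to zero and find that only one
principal harmonic survives.

The second estimate follows from (\ref{ThJ}) and (\ref{sig}). It implies $F_l\le Ch^{3/2}\sigma_l$.
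Then (\ref{coer}) and (\ref{core}) give $\|\chi u_l\|^2-|\ip{g_l}{\chi u_l}|^2\le C\delta\sigma_l^2$
for principal $l$. As $\|(1-\chi)u_l\|\le\e^{-c/h}\sigma_l$, the third estimate follows. \qed
\end{proof}

\emph{For the rest of the proof we assume $ab>0$ and seek a contradiction.} Let $0<\eta\le\eta_0$,
and let $c_2$ be a small constant. Define $\omega_l=\Gamma_l/\sigma_l$, where $\Gamma_l=1$ for
$l\le q$ and, for $l>q$,
\[
\frac{\Gamma_l}{\Gamma_{l-m}}=
\begin{cases}c_2\gamma_lh^{-m/2},&\ell\le\ell_0+\eta,\\1,&\ell>\ell_0+\eta.\end{cases}
\]
Constants $c,C$ never depend on $\eta$. They do not depend on $c_2$ until $c_2$ is fixed, at the end
of the proof of Lemma~\ref{Lpos}.

Let $n_0$ be the largest multiple of $m$ not exceeding $5\ell_0/(4h)$. Every ratio
$\Gamma_l/\Gamma_{l-m}$ lies between $1$ and $c_2\gamma_lh^{-m/2}$, and fewer than $n_0/m$ of them
differ from $1$. With (\ref{sig}), this gives for $k\ne0$
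\begin{equation}
\label{alpha}
J_k(ab)^{|k|/m}\,\omega_l\le\gamma_l\,\alpha_k\,\omega_{l-k},\qquad
\alpha_k:=J_k\,(c_2h^{-m/2})^{\min\{|k|,n_0\}/m}.
\end{equation}
By (\ref{J}), $\sum_{k\ne0}\alpha_k\le Cc_2$. The sequence $\Gamma_l$ is bounded, so
$\|(\omega_ly_l)\|$ is finite. For small $c_2$, Eq.~(\ref{main}) then yields the first bound in
\begin{equation}
\label{omy}
\|(\omega_ly_l)\|\le C,\qquad \|(\omega_ly_l)_{\ell>\ell_0+2\eta}\|\le Ch^{\eta/(4h)} .
\end{equation}
The second holds when $2\eta\le\eta_0$, as we assume from now on. It follows from the first with
$\eta_0$ in place of $\eta$, since this replacement multiplies the weights in question by at least
$(c_2\eta h^{-m/2})^{\eta/(mh)-1}$.

Finally put
\[
Y_l(r)=\sqrt h\,\omega_l\e^{\Phi(r)}|u_l(r)|,\qquad Y(r)=\max_lY_l(r).
\]
By (\ref{omy}) the maximum is attained, $Y$ is continuous, and $Y\le C$. By (\ref{alpha}),
\begin{equation}
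\label{fY}
\sqrt h\,\omega_l\e^\Phi|f_l|\le Cc_2\gamma_l\varpi Y .
\end{equation}
For small $c_2$, Lemma~\ref{Lchan} gives $\sup_{r\ge R}Y_l\le Y_l(R)+\frac14\sup_{r\ge R}Y$, without
the first term in the case stated there. Consequently
\begin{align}
\label{mono}
Y(r)&\le2Y(R)&&(r\ge R\ge r_h),\\
\label{slave}
Y_l(r)&\le\tfrac12Y(r)&&(r\ge r_a,\ C_0h\le\ell-\ell_0\le\eta_0).
\end{align}

\section{Higher order harmonics}
\label{lower}

\subsection{Positivity}

Put $R_\eta=c_3/\sqrt\eta$, and take $\eta$ so small that $R_\eta>2r_a$. For $\ell\le\ell_0+2\eta$ we
have $Q_l\ge-2\eta wr^2$. We can thus fix $c_3$ so that $Q_l\ge-B^2/2$ on $[r_a,R_\eta]$. By
(\ref{super}),
\begin{equation}
\label{half}
V_l>0,\qquad H_l\e^{-\Phi/2}\ge c\varpi\e^{-\Phi/2}\qquad
(r_h\le r\le R_\eta,\ \ell\le\ell_0+2\eta).
\end{equation}
In this region the harmonics are positive up to an error that enters from its boundary. Write
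$\zeta=\e^{-\Phi(R_\eta)/2}$.

\begin{lemma}
\label{Lpos}
There is a constant $C_*$ such that the functions
\[
v_l=\re u_l+\varepsilon_l,\qquad \varepsilon_l=C_*\zeta h^{-1/2}\omega_l^{-1}\e^{-\Phi/2},
\]
satisfy $|u_l|<v_l\le|u_l|+\varepsilon_l$. In the region (\ref{half}),
\begin{equation}
\label{chain}
H_lv_l\ge|W_m|\,v_{l-m}.
\end{equation}
Moreover, $|W_m|\ge c\,ab\,h^{m/2}\e^{-r^2/2}$ for $\frac12\le r\le R_\eta$.
\end{lemma}

\begin{proof}
Let $D(\xi)$ be the distance from $\xi\in\mathbb C$ to $[0,\infty)$. It is subadditive, positively
homogeneous and invariant under conjugation. It also satisfies
\begin{gather*}
D(\xi)=\max\{\re(\bar\rho\xi):|\rho|\le1,\ \re\rho\le0\},\\
D(\xi_1\xi_2)\le|\xi_1|D(\xi_2)+D(\xi_1)|\xi_2|,\qquad \re\xi\ge|\xi|-2D(\xi).
\end{gather*}
Define
\[
d_l=\sqrt h\sup_r\e^{\Phi/2}D(u_l)\le y_l,\qquad
\tilde F_l=\sqrt h\sup_r\frac{\e^{\Phi/2}}\varpi\sum_{k\ne0}D(W_ku_{l-k}),
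\]
and $Z=\|(\omega_ld_l)\|$. Because $K_k>0$, Eq.~(\ref{Wk}) gives
\begin{equation}
\label{DW}
\begin{split}
D(W_k)&\le\int K_k\sum_jD(u_j\bar u_{j-k})\,s\,ds\\
&\le\varpi J_k\sum_j(d_jy_{j-k}+y_jd_{j-k})\le C\varpi J_k(ab)^{|k|/m}Z .
\end{split}
\end{equation}
Together with (\ref{alpha}) and (\ref{omy}), this yields $\|(\omega_l\tilde F_l)\|\le Cc_2Z$.

To estimate $d_l$ in the core, let $E=u_l-(\re u_l)_+$, so that $|E|=D(u_l)$ and $\re E\le0$. The
function $(\re u_l)_+$ and its derivative vanish almost everywhere on the set $\re u_l\le0$, and
$\re E$ vanishes off this set. The identity in (\ref{core}) therefore holds for $E$ as well. Since
$\re(\bar Ef_l)\le|E|D(f_l)$,
\[
\ip{\chi E}{H_l\chi E}\le Ch\tilde F_l\|\chi E\|+\e^{-c/h}d_l^2 .
\]
For principal $l$, the imaginary part of $E$ is orthogonal to $g_l$. Its real part lives on the set
$\re u_l<0$, where $\sigma_lg_l\le|u_l-\sigma_lg_l|$. So (\ref{close}) gives
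\[
|\ip{g_l}{\chi E}|^2\le C\delta\|\chi E\|^2+\e^{-c/h}d_l^2 .
\]
For all $l$, (\ref{coer}) and (\ref{supb}) now imply
$\sqrt h\sup|\chi E|\le C\tilde F_l+\e^{-c/h}d_l$.

For $r\ge R_\eta$ we simply have $\sqrt h\,\e^{\Phi/2}D(u_l)\le\zeta y_l$. On $[r_h,R_\eta]$ we apply
the maximum principle with the barrier (\ref{half}) to each $\re(\bar\rho u_l)$, where $|\rho|\le1$
and $\re\rho\le0$. These functions satisfy $H_l\re(\bar\rho u_l)\le D(f_l)$. Altogether,
\[
d_l\le C(\tilde F_l+\zeta y_l)\qquad(\ell\le\ell_0+2\eta).
\]
The remaining harmonics are covered by (\ref{omy}). Hence $Z\le Cc_2Z+C\zeta+Ch^{\eta/(4h)}$. For
fixed $\eta$ we have $\Phi(R_\eta)=O(1/h)$, so the last term is at most $\zeta$ for small $h$. Thus
$Z\le C\zeta$.

Choose $C_*\ge1$ so that $2D(u_l)<\varepsilon_l$. This gives the bounds on $v_l$. Next, by
(\ref{half}),
\[
H_lv_l\ge|W_m|(v_{l-m}-\varepsilon_{l-m})-2\sum_{k\ne0}D(W_ku_{l-k})+c\varpi\varepsilon_l .
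\]
Both negative terms are at most $Cc_2\varpi\varepsilon_l$ in size, by (\ref{alpha}) and the bound on
$\tilde F_l$. We fix $c_2$ small enough, and (\ref{chain}) follows.

Finally, keep the term $j=q$ in Eq.~(\ref{Wk}) and use (\ref{DW}):
\[
\re W_m\ge\int_0^{\sqrt h}K_m|u_q||u_{-p}|\,s\,ds-C\,ab\,h^{m/2}\zeta .
\]
Here $K_m\ge c(rs)^m\e^{-r^2/2}$. By (\ref{close}) and the Cauchy--Schwarz inequality,
\[
\int_0^{\sqrt h}s^m|u_q||u_{-p}|\,s\,ds\ge ab\,h^{m/2}(c-C\sqrt\delta).
\]
Since $\zeta\le\e^{-c/h}$, the bound on $W_m$ follows. \qed
\end{proof}

\subsection{Absence of exact azimuthons}

Put $X_l=\sqrt h\,\omega_l\e^\Phi v_l$. By Lemma~\ref{Lpos},
\begin{equation}
\label{XY}
Y_l(r)\le X_l(r)\le Y_l(r)+C_*\e^{-[\Phi(R_\eta)-\Phi(r)]/2}.
\end{equation}
Positivity lets us carry a lower bound outward in $r$ and upward in $l$. Below, $0<\ell\le\ell_0+\eta$,
and $o(1)$ tends to zero as $h\to0$ at fixed $\eta$, uniformly in $l$, $r$ and $U$.

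The function $v_l>0$ satisfies $-h^2v_l''+r^2V_lv_l\ge0$. Let $\Lambda^2$ be the maximum of $r^2V_l$
on $[\tau-\sqrt h,\tau+\sqrt h]$. The maximum principle gives
\[
v_l(\tau\pm\sigma)\ge v_l(\tau)\,\frac{\sinh[\Lambda(\sqrt h-\sigma)/h]}{\sinh(\Lambda/\sqrt h)}
\qquad(0\le\sigma\le\sqrt h).
\]
Differentiating at $\sigma=0$, we find
\begin{equation}
\label{harn}
h|(\ln v_l)'|\le(r^2V_l)^{1/2}+o(1)\qquad(\tfrac12\le r\le\tfrac34R_\eta,\ r\ne r_a).
\end{equation}
For $r>r_a$ this implies
\begin{equation}
\label{out}
h(\ln X_l)'\ge B-\sqrt{B^2+Q_l}-o(1)\ge-\frac{Q_l}{2B}-o(1).
\end{equation}

Now let $l>q$ and $1\le r\le R_\eta/2$, and consider the $\tau$-interval of half-length $h/r$ about
$\ln r$. There $V_l\le C$, and $v_{l-m}$ varies by a bounded factor because of (\ref{harn}). By
Lemma~\ref{Lpos}, on this interval
\[
-h^2v_l''+Cr^2v_l\ge cr^2\,ab\,h^{m/2}\e^{-r^2/2}v_{l-m}(r),
\]
with $r$ frozen at the midpoint. We compare with the solution of the corresponding equation that
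vanishes at both ends. This gives $v_l(r)\ge c\,ab\,h^{m/2}\e^{-r^2/2}v_{l-m}(r)$, that is,
\begin{equation}
\label{up}
X_l(r)\ge c\gamma_l\e^{-r^2/2}X_{l-m}(r).
\end{equation}
We finish the proof of Theorem~\ref{T1} in three steps.

\paragraph{Step 1: a lower bound for $Y$.}
By (\ref{close}), $v_q\ge ca/\sqrt h$ at some point of $[r_h,2r_h]$. Between this point and $r=2$ we
have $0<V_q\le C^2$. So $\mathfrak K_0(Cr/h)-\mathfrak K_0(2C/h)$ is a subsolution for $H_q$, where
$\mathfrak K_0$ is the modified Bessel function of the second kind. Comparison gives
$X_q(1)\ge\e^{-C/h}$.

Apply (\ref{up}) at $r=1$ repeatedly, up to the last closed harmonic $l_c$. This takes $n=O(1/h)$
steps, and the product of the factors is at least $(ch)^nn!\ge\e^{-C/h}$. Then move outward, using
(\ref{harn}) for $r<r_a$ and (\ref{out}) beyond, where $Q_{l_c}=o(1)$. We obtain
$X_{l_c}\ge\e^{-C_1/h}$ on $[1,R_\eta/2]$, with $C_1$ independent of $\eta$.

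Put $R_*=c_4R_\eta$, where $c_4<\frac12$, and take $\eta$ so small that $R_*>r_a$. Then
$\Phi(R_\eta)-\Phi(R_*)\ge ch^{-1}\ln(1/c_4)$. We can therefore fix $c_4$, independently of $\eta$,
so that the error in (\ref{XY}) is at most $\e^{-(C_1+1)/h}$ for $r\le R_*$. Thus
\begin{equation}
\label{two}
\tfrac12\e^{-C_1/h}\le Y(r)\le C,\qquad X_l(r)\le2Y(r)\qquad(1\le r\le R_*).
\end{equation}

\paragraph{Step 2: a radius at which the dominant harmonic is almost open.}
Let $S$ be large, and take $\eta$ so small that $\e^{3S}\le R_*/2$. Put
$\Psi(\tau)=(C_1+1)(\tau-2S)^2/S^2$. By (\ref{two}), the maximum of $h\ln Y-\Psi$ over
$S\le\tau\le3S$ is attained at an interior point $\ln r_1$. Choose $l_1$ with $Y_{l_1}(r_1)=Y(r_1)$.
By (\ref{slave}), (\ref{omy}) and (\ref{two}), $hl_1<\ell_0+C_0h$. We claim that
$d_*=(\ell_0-hl_1)_+$ satisfies
\begin{equation}
\label{near}
d_*r_1^2\le C/S .
\end{equation}

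Suppose $d_*>0$, and let $\xi$ be the phase factor of $u_{l_1}(r_1)$. A positive multiple of
$\e^{-\Phi+\Psi/h}$ touches $\re(\bar\xi u_{l_1})$ from above at $r_1$. Comparing second derivatives
there, and using (\ref{fY}), we get
\[
B^2+Q_{l_1}-(B-\Psi')^2+h(B'-\Psi'')\le\frac{r_1^2|f_{l_1}|}{|u_{l_1}|}\le\frac{C(h+d_*)}{r_1}.
\]
Since $|\Psi'|\le C/S$, $Q_{l_1}\ge cd_*r_1^2$ and $r_1\ge\e^S$, this proves (\ref{near}) for large
$S$ and small $h$. In particular $l_1>q$.

\paragraph{Step 3: the contradiction.}
Let $l_2$ be the last harmonic with $hl_2\le\ell_0+\eta$. At the radius $r_1$ we climb from $l_1$ to
$l_2$ by (\ref{up}). In view of (\ref{near}),
\begin{equation}
\label{loss}
\begin{split}
h\ln\frac{X_{l_2}(r_1)}{X_{l_1}(r_1)}
&\ge-C\int_{-d_*}^\eta\big(r_1^2+\big|\ln|x|\big|\big)\,dx-o(1)\\
&\ge-\frac CS-C\eta\big(\e^{6S}+|\ln\eta|\big)-o(1).
\end{split}
\end{equation}
By (\ref{Q}) and (\ref{sign}), $-Q_{l_2}\ge c\eta r^2-o(1)$. Integrating (\ref{out}) gives
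\begin{equation}
\label{gain}
h\ln\frac{X_{l_2}(R_*)}{X_{l_2}(r_1)}\ge c\eta(R_*^2-r_1^2)-o(1)\ge c_5-o(1).
\end{equation}
The constant $c_5>0$ depends on neither $S$ nor $\eta$, because $\eta R_*^2=c_3^2c_4^2$ and
$r_1\le R_*/2$. Choose $S$ large, then $\eta$ small, and then $h$ small. Adding (\ref{loss}) and
(\ref{gain}) yields
\[
X_{l_2}(R_*)\ge\e^{c_5/(2h)}X_{l_1}(r_1)\ge\e^{c_5/(2h)}Y(r_1).
\]
But (\ref{two}) and (\ref{mono}) give $X_{l_2}(R_*)\le2Y(R_*)\le4Y(r_1)$. Since $Y(r_1)>0$, this is
impossible for small $h$. None of our choices depended on $a$ or $b$. Hence $ab=0$, and
Lemma~\ref{Lsig} completes the proof of Theorem~\ref{T1}. \qed

\section{Approximate azimuthons}
\label{approx}

To prove Theorem~\ref{T2}, we continue the self-induced potential parabolically outside a small disc.
This closes all harmonics. We then use a Lyapunov--Schmidt reduction, as \citet{GP} did for trapped
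condensates, and show that the beam hardly feels the modification.

Let $\mathcal K(x,y)$ be the average of $G(x-y)-G(x)-G(y)+1$ over the $m$ rotations of $y$ by
multiples of $2\pi/m$. It vanishes to second order at $x=0$ and at $y=0$, and its derivatives are
bounded. Since $m\ge3$, Taylor expansion gives
\begin{equation}
\label{calK}
|\mathcal K|\le C|x|^2\min\{1,|y|^2\},\qquad
\mathcal K=\tfrac12|x|^2|y|^2+O(|x|^6+|y|^6).
\end{equation}
For symmetric $u$ and $W=G*|u|^2/\|u\|^2$, we have
\[
W(0)-W(x)=\mathcal V[u](x):=1-G(x)-\|u\|^{-2}\int\mathcal K(x,y)|u(y)|^2dy .
\]
Let $\chi_c$ be a radial cutoff equal to $1$ for $|x|\le r_c$ and $0$ for $|x|\ge2r_c$, where $r_c$ is
small and fixed. Rescale by $x=\sqrt h\,\xi$ and $u(x)=h^{-1/2}v(\xi)$. The modified equation is
\begin{equation}
\label{mod}
(\mathcal H+\beta_1-\beta_2L+\mathcal P[v])v=0,\qquad
\mathcal P[v]=h^{-1}\chi_c\big(\mathcal V[u]-|x|^2/2\big).
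\end{equation}
Here $\mathcal H=-\Delta_\xi+|\xi|^2/2-w_*L-E_*$ with $E_*=\sqrt2(q+1)-w_*q$, and the parameters are
related by $h\Omega=w_*+\beta_2$ and $h^2\lambda=W(0)+h(\beta_1-E_*)$.

We work with symmetric functions whose harmonics are real. The eigenvalues of $\mathcal H$ are
$\sqrt2(2n+|l|+1)-w_*l-E_*$ with $n\ge0$. Its kernel is spanned by the rescaled $\mathcal G_q$ and
$\mathcal G_{-p}$. Since $|w_*|<\sqrt2$, its inverse on the orthogonal complement maps $L^2$ boundedly
to $\Sigma=\{v\in H^2:|\xi|^2v\in L^2\}$. Also $L:\Sigma\to L^2$ is bounded.

Write $\mathcal P=\mathcal P_0+\mathcal P_1[v]$, where $\mathcal P_1$ is the term containing
$\mathcal K$. Then $|\mathcal P_0|\le C\min\{r_c^2|\xi|^2,h|\xi|^4\}$. By (\ref{calK}), the map
$v\mapsto\mathcal P_1[v]v$ from $\Sigma$ to $L^2$ is $O(h)$ with all its derivatives, on bounded sets
with $\|v\|\ge\frac12$. Put $v=a\mathcal G_q+b\mathcal G_{-p}+v^\perp$, with $(a,b)$ near the unit
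circle. For small $r_c,\beta_1,\beta_2$, the operator $\mathcal H+\beta_1-\beta_2L+\mathcal P_0$
remains uniformly invertible on the complement. The contraction principle then gives a unique small
solution $v^\perp(a,b,\beta_1,\beta_2)$ of the complementary part of (\ref{mod}). It is $O(h)$ in
$\Sigma$, together with its derivatives.

Two scalar equations remain:
\[
(\beta_1-q\beta_2)a+\ip{\mathcal G_q}{\mathcal P[v]v}=0,\qquad
(\beta_1+p\beta_2)b+\ip{\mathcal G_{-p}}{\mathcal P[v]v}=0 .
\]
A rotation by $\pi/m$ combined with a phase shift reverses the sign of $a$ alone or of $b$ alone. So
the first equation is odd in $a$ and the second is odd in $b$, and they stay smooth after division
by $a$ and $b$. Set $a=\sqrt t$ and $b=\sqrt{1-t}$. In the two brackets we may replace $v$ by
$v_0=a\mathcal G_q+b\mathcal G_{-p}$ and $\mathcal P$ by
\[
-h\Big(\frac{|\xi|^4}8+\frac{|\xi|^2}2\,\frac{\|\xi v_0\|^2}{\|v_0\|^2}\Big).
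\]
The error is $O(h^2)$ together with its derivatives, so it remains $O(h^2)$ after the division. The
second and fourth moments of $|\mathcal G_l|^2$ are $\sqrt2(|l|+1)$ and $2(|l|+1)(|l|+2)$. The two
equations thus become
\[
\beta_1-l\beta_2=h(|l|+1)\Big[\frac{|l|+2}4+1+tq+(1-t)p\Big]+O(h^2),\qquad l=q,-p .
\]
They have a unique small solution, continuous in $t$. Subtracting them gives (\ref{freq}). We set
$U_t=\sqrt M\,u/\|u\|$. For $t=0$ and $t=1$ the construction preserves the space of a single
harmonic. This proves (a) and (b).

For (c), note that $l^2/|\xi|^2-wl\ge-w^2|\xi|^2/4$ and
$|\xi|^2/2+\mathcal P\ge(\frac12-Cr_c^2-Ch)|\xi|^2$, while $w_*^2/4<\frac12$. Test (\ref{mod}) with
$\e^{2\varphi}v$, where $\varphi=\min\{c|\xi|^2,n\}$ and $c$ is small. This gives
$\int(c|\xi|^2-C)\e^{2\varphi}|v|^2\le0$. Letting $n\to\infty$, we obtain $\|\e^{c|\xi|^2}v\|\le C$.
The true and modified potentials differ only for $|x|\ge r_c$, and by at most $C|x|^2$. The residual
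is therefore $O(\e^{-c/h})$.

Equation (\ref{NLS}) is globally well posed in $L^2$, because $G$ is bounded, and it preserves mass
and symmetry. After removal of a $z$-dependent phase, $u=\psi/\sqrt M$ solves
$ih^2\partial_zu=(-h^2\Delta+\mathcal V[u])u$. The rigidly rotating profile $\tilde u$ built from
$U_t$ solves the same equation up to $O(\e^{-c/h})$, and $\|r^2\tilde u\|\le Ch$. Let
$\epsilon(z)=\|u-\tilde u\|$. By (\ref{calK}),
$|\mathcal V[u]-\mathcal V[\tilde u]|\le C|x|^2(h\epsilon+\epsilon^2)$. The real potential
$\mathcal V[u]$ generates a unitary evolution, so Duhamel's formula gives
\[
\epsilon(z)\le C\Big|\int_0^z\big(\epsilon+\epsilon^2/h+\e^{-c/h}\big)dz\Big| .
\]
As long as $\epsilon\le h$, Gronwall's inequality yields $\epsilon\le\e^{C|z|-c/h}$. This bound
persists for $|z|$ up to a small multiple of $1/h$, which proves (c). \qed

Formula (\ref{freq}) can be compared with the numerical values that \citet{Mau} reported for
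$M=630$. For the triple hump ($q=1$, $p=2$) it gives $\Omega_1\approx-3.55$ and
$\Omega_0\approx-3.22$. Their internal-mode eigenvalues correspond to $-3.43$ and $-3.03$, while their
mode-beating estimate is $-4.2$ for the whole family. For the five-hump state ($q=3$, $p=2$) the
formula gives $\Omega_0\approx1.83$, against their value $1.72$.

\section{Conclusion}

In a highly nonlocal Gaussian medium, vortices of charges $q$ and $-p$ with $p\ne q$ are joined by a
family of beams that rotate at the frequency (\ref{freq}). These beams keep their shape, up to an
exponentially small error, for a number of turns at least proportional to the mass. For
$|\nu|<\sqrt{\e}/2$ they cannot be corrected to exact azimuthons of the same symmetry, however weak
the modulation. An internal mode below the continuous spectrum is thus not enough to generate an
exact family.

The threshold $M_0$ is not explicit, so Theorem~\ref{T1} makes no claim about a particular mass such
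as $M=630$. It also leaves open the case $p=q$, which includes the slowly rotating dipole, and the
range $|\nu|\ge\sqrt{\e}/2$.

\begin{thebibliography}{99}

\bibitem[Agmon(1982)]{Agm}
Agmon S (1982) Lectures on exponential decay of solutions of second-order elliptic equations.
Princeton University Press

\bibitem[Buccoliero et~al.(2008)]{Buc}
Buccoliero D, Desyatnikov AS, Krolikowski W, Kivshar YS (2008) Spiraling multivortex solitons in
nonlocal nonlinear media. Opt Lett 33:198

\bibitem[Desyatnikov et~al.(2005)]{DSK}
Desyatnikov AS, Sukhorukov AA, Kivshar YS (2005) Azimuthons: spatially modulated vortex solitons.
Phys Rev Lett 95:203904

\bibitem[Garc\'{\i}a-Azpeitia and Pelinovsky(2017)]{GP}
Garc\'{\i}a-Azpeitia C, Pelinovsky DE (2017) Bifurcations of multi-vortex configurations in rotating
Bose--Einstein condensates. arXiv:1701.01494

\bibitem[Gomide et~al.(2021)]{GGSZ}
Gomide OML, Guardia M, Seara TM, Zeng C (2021) On small breathers of nonlinear Klein--Gordon
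equations via exponentially small homoclinic splitting. arXiv:2107.14566

\bibitem[Kato(1959)]{Kat}
Kato T (1959) Growth properties of solutions of the reduced wave equation with a variable
coefficient. Commun Pure Appl Math 12:403

\bibitem[Lopez-Aguayo et~al.(2006)]{LDK}
Lopez-Aguayo S, Desyatnikov AS, Kivshar YS (2006) Azimuthons in nonlocal nonlinear media.
Opt Express 14:7903

\bibitem[Maucher et~al.(2009)]{Mau}
Maucher F, Buccoliero D, Skupin S, Grech M, Desyatnikov AS, Krolikowski W (2009) Tracking azimuthons
in nonlocal nonlinear media. Opt Quantum Electron 41:337

\bibitem[Minovich et~al.(2009)]{Min}
Minovich A, Neshev DN, Desyatnikov AS, Krolikowski W, Kivshar YS (2009) Observation of optical
azimuthons. Opt Express 17:23610

\bibitem[Radu and Volkov(2008)]{RV}
Radu E, Volkov MS (2008) Stationary ring solitons in field theory -- knots and vortons.
arXiv:0804.1357

\bibitem[Segur and Kruskal(1987)]{SK}
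Segur H, Kruskal MD (1987) Nonexistence of small-amplitude breather solutions in $\phi^4$ theory.
Phys Rev Lett 58:747

\bibitem[Sigal(1993)]{Sig}
Sigal IM (1993) Non-linear wave and Schr\"odinger equations I. Instability of periodic and
quasiperiodic solutions. Commun Math Phys 153:297

\bibitem[Skupin et~al.(2008)]{SGK}
Skupin S, Grech M, Krolikowski W (2008) Rotating soliton solutions in nonlocal nonlinear media.
Opt Express 16:9118

\bibitem[Snyder and Mitchell(1997)]{SM}
Snyder AW, Mitchell DJ (1997) Accessible solitons. Science 276:1538

\bibitem[Soffer and Weinstein(1999)]{SW}
Soffer A, Weinstein MI (1999) Resonances, radiation damping and instability in Hamiltonian nonlinear
wave equations. Invent Math 136:9

\bibitem[Zhang et~al.(2010)]{Zha}
Zhang Y, Skupin S, Maucher F, Galestian Pour A, Lu K, Krolikowski W (2010) Azimuthons in weakly
nonlinear waveguides of different symmetries. arXiv:1010.3664

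\end{thebibliography}
\end{document}
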